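\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\BB{\mathbb B}
\newcommand\HH{\mathbb H}
\newcommand\NN{\mathcal N}
\newcommand\Om{\Omega}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Basins with a strongly pseudoconvex point]{Attracting basins with a strongly pseudoconvex boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if an attracting basin of a holomorphic endomorphism of $\PP^k$, $k\ge2$, has a single $\mathcal C^2$-smooth strongly pseudoconvex boundary point, then the endomorphism is the homogeneous lift of a Latt\`es map. This follows from a classification of all domains that have such a point and a proper holomorphic self-map whose iterates accumulate at a retraction other than the identity.
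\end{abstract}

\maketitle

\section{Introduction and motivation}

In 1920, P. Fatou \cite{Fa} showed that smoothness is exceptional in the iteration of rational functions: a Julia set which is a smooth arc near one of its points lies in a circle. The basic examples are the finite Blaschke products with an attracting fixed point in the disc.

In several variables these examples have no direct analogue, because proper holomorphic self-maps of the ball, and of any strongly pseudoconvex domain, are automorphisms \cite{Al,Pi}. However, Berteloot and Loeb \cite{BL1} and Dupont \cite{Du} found that when a Latt\`es map of $\PP^{k-1}$ is lifted to a homogeneous polynomial map of $\C^k$, the boundary of the basin of the origin is spherical on a dense open set. This raises the question whether any other attracting basin can be strongly pseudoconvex somewhere.

The answer was known to be negative for the basin of the origin of a homogeneous map \cite{BL1,BL2}, where the circular symmetry reduces the question to one about the Green current on $\PP^{k-1}$. Without symmetry, Opshtein \cite{O1} proved that recurrence of a proper self-map forces expansion along the strongly pseudoconvex part of the boundary, and used this to exclude non-injective recurrent maps on certain smooth domains. That argument needs global regularity of both the domain and the map. Here we answer the question completely, with no symmetry and with no assumption on the boundary away from one point.

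We call $p\in\partial\Om$ a \emph{strongly pseudoconvex point} if there is a strictly plurisubharmonic $\mathcal C^2$ function $\rho$ near $p$ with $\rho(p)=0$, $d\rho(p)\ne0$, $\{\rho<0\}\subset\Om$ and $\{\rho=0\}\subset\partial\Om$. Throughout, $k\ge2$.

\begin{theorem}\label{thm:proj}
Let $f$ be a holomorphic endomorphism of $\PP^k$ of degree at least $2$, and let $\Om$ be a component of the basin of an attracting cycle. If $\Om$ has a strongly pseudoconvex point, then in a suitable affine chart $f$ is a homogeneous polynomial map of $\C^k$ inducing a Latt\`es map of $\PP^{k-1}$, and $\Om$ is the basin of the origin.
\end{theorem}

The reason lies in the domain itself, and the map need not extend beyond it. To state this, put
\[
\varrho(z,w)=\re w-|z|^2,\qquad \HH=\{(z,w)\in\C^{k-1}\times\C:\varrho>0\}.
\]
The domain $\HH$ is biholomorphic to the unit ball $\BB$. Its automorphisms fixing the boundary point $\infty$ are the \emph{similarities}, that is, the affine maps $L$ with $\varrho\circ L=\lambda\varrho$ for some \emph{ratio} $\lambda>0$. Those of ratio $1$ form the group $\NN\rtimes U(k-1)$, where the Heisenberg group $\NN$ acts simply transitively on each level set of $\varrho$ (see \cite{Go}). A discrete subgroup $\Ga$ of $\NN\rtimes U(k-1)$ is \emph{crystallographic} if $\partial\HH/\Ga$ is compact.

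\begin{definition}\label{def:susp}
A polynomial map $P:\C^k\to\C^k$ is a \emph{Latt\`es suspension} if $P\circ\theta=\theta\circ L$, where $L$ is a similarity of ratio greater than $1$ and
\[
\theta(z,w)=\big(e^{-d_1w}\vartheta_1(z),\dots,e^{-d_kw}\vartheta_k(z)\big),\qquad d_j\in\{1,2,\dots\},
\]
is a holomorphic map inducing a bijection $\C^k/\Ga\to\C^k\setminus\{0\}$ for some crystallographic group $\Ga$.
\end{definition}

Such a map is weighted homogeneous with weights $d_j$. Its basin at the origin is $B_P=\theta(\HH)\cup\{0\}$, and $\partial B_P$ is spherical at $\theta(x)$ whenever $x\in\partial\HH$ is not critical for $\theta$. If the weights are equal, then $[\vartheta_1:\dots:\vartheta_k]$ presents $\PP^{k-1}$ as a finite quotient of a torus, and $P$ induces the quotient of an affine dilation, that is, a Latt\`es map. These are the examples of \cite{BL1,Du}.

\begin{theorem}\label{thm:main}
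Let $\Om$ be a domain in a complex manifold of dimension $k$, having a strongly pseudoconvex point, and let $f:\Om\to\Om$ be proper and holomorphic. Suppose that a subsequence of $(f^n)$ converges locally uniformly to a holomorphic retraction $R:\Om\to\Om$, $R\neq\id$. Then there are a Latt\`es suspension $P$ and a biholomorphism $\Om\to B_P$ conjugating $f$ to $P$.
\end{theorem}

The hypothesis holds, with $R$ constant, if $\Om$ is bounded in $\C^k$ and $f$ has an attracting fixed point. On a taut manifold, a sequence of iterates which is not compactly divergent always accumulates at a retraction \cite[Chapter 2.1]{Ab}. So we get the following.

\begin{corollary}
Let $f$ be a proper holomorphic self-map of a taut domain with a strongly pseudoconvex point. Then either $f$ is an automorphism, or $(f^n)$ is compactly divergent, or $f$ is conjugate to a Latt\`es suspension acting on its basin.
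\end{corollary}

The second case does occur for non-injective maps: take $(z,w)\mapsto(z^2,4w)$ on $\{(z,w)\in\C^*\times\C:\re w>(\log|z|)^2\}$. We do not treat that case; orbits approaching a strongly pseudoconvex point are the subject of \cite{O3}.

The proof of Theorem \ref{thm:proj} applies to every Fatou component which lands on a periodic one whose return map has a limit retraction $R\ne\id$. In $\PP^2$ this covers all recurrent components other than Siegel domains \cite{FS}. As Fatou components are pseudoconvex, every $\mathcal C^2$ piece of the boundary of such a component is Levi-flat, unless the map is a Latt\`es suspension. Levi-flat pieces occur for $(z^2,w^2)$. Our arguments say nothing about Siegel, non-recurrent or wandering components.

\section{Scaling and inverse branches}\label{sec:local}

In this section we construct inverse branches of proper maps near a strongly pseudoconvex point. The aim is Proposition \ref{prop:uniform}, in which the domain of the branches does not depend on the degree of the map. Here $\Om$ is any connected complex manifold of dimension $k$, and ``proper map'' means proper holomorphic self-map of $\Om$. A \emph{section} of a map $G$ is a holomorphic map $F$ with $G\circ F=\id$. We write $\kappa$ and $K$ for the Kobayashi metric and distance, and psh for plurisubharmonic.

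\bigskip

{\bf Patches and localization.} Strongly convex domains will always be bounded and $\mathcal C^2$-smooth. For such a domain $D\subset\C^k$, let $\delta=\delta_D$ be the distance to $\partial D$. For $b\in\partial D$ with outer unit normal $\nu_b$, put
\[
h_b(z)=\langle b-z,\nu_b\rangle,\qquad D(b,\tau)=D\cap B(b,\tau).
\]
Comparison with inner and outer tangent balls gives
\begin{gather}
|z-b|^2\lesssim\re h_b(z)\ \text{ on }D,\qquad \{z:\re h_b(z)>C|z-b|^2\}\subset D,\label{eq:cvx}\\
|X|\,\delta(z)^{-1/2}\lesssim\kappa_D(z;X)\le|X|\,\delta(z)^{-1}.\label{eq:kob}
\end{gather}

\begin{definition}
A \emph{patch} of $\Om$ consists of a strongly convex domain $D$, identified biholomorphically with an open subset of $\Om$, and a nonempty open set $\Sigma\subset\partial D$, such that every sequence in $D$ tending to a point of $\Sigma$ leaves all compact subsets of $\Om$.
\end{definition}

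By Narasimhan's lemma, a strongly pseudoconvex point gives a patch. Fix a patch and a point $p\in\Sigma$. For small $t$ and for $b\in\partial D$ near $p$, the set $D\cap\{\re h_b\le t\}$ is closed in $\Om$. Hence $u_b=\max(-\re h_b,-t)$, extended by $-t$, is a negative psh function on $\Om$. If $w\in D$ is near $p$ and $b$ is the closest boundary point, then $u_b(w)=-\delta(w)$. So for any holomorphic map $G$ from a strongly convex domain $D'$ to $\Om$, the Hopf lemma applied to $u_b\circ G$ gives
\begin{equation}\label{eq:hopf}
\delta_{D'}(z)\lesssim\delta_D(G(z))\quad\text{whenever $G(z)\in D$ is near $p$.}
\end{equation}
This is uniform over all $G$ sending a fixed closed ball of $D'$ into a fixed compact subset of $\Om$.

Next we use a construction of Sibony \cite{Si}. For $A$ large, the function $u=\max(|z-p|^2-A\re h_p,-t)$, extended by $-t$, is negative and psh on $\Om$, and $u-|z-p|^2$ is pluriharmonic on $D(p,3r)$ for $r$ small. Take a smooth $\chi:[0,\infty)\to[0,1]$, positive away from $0$, with $\chi(x)=x$ near $0$ and $\chi(x)=1$ for $x\ge r^2$. For $A'$ large,
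\[
U(z,z')=\log\chi(|z-z'|^2)+A'\big(u(z')+|z-p|^2-r^2\big)
\]
is negative and psh on $D(p,r)\times\Om$, the first term being $0$ when $z'\notin D$. For $z'\in D$ we have $U=2\log|z-z'|+O(1)$.

If $G$ is an analytic disc in $\Om$ with $G(0)=z\in D(p,r)$, then $U(z,G(\zeta))\le2\log|\zeta|$. Thus $\kappa_\Om(z;X)\gtrsim|X|$ on $D(p,r)$. This yields the localization property:
\begin{enumerate}
\item[(L)] if $Y$ is a connected manifold, $G_i:Y\to\Om$ are holomorphic and $G_i(y)\to p$ for one $y\in Y$, then $G_i\to p$ locally uniformly.
\end{enumerate}
Indeed, for large $i$ a ball about $y$, of locally uniform size, is mapped into $D(p,r)$, and every limit map there is constant by strong convexity. So the set of such $y$ is open and closed. It follows from (L) that $\kappa_\Om/\kappa_D\to1$ at every point of $\Sigma$.

\bigskip

{\bf Scaling.} We use scaling in the following form. For $z\in D$ there are injective holomorphic maps $\alpha_z:D\to\BB$ with
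\[
\alpha_z(z)=0,\qquad \alpha_z(D)\supset s_z\BB,\qquad s_z\to1\ \text{ as }z\to\partial D.
\]
This is \cite[Theorem 4.1]{DGZ}; its proof for $\mathcal C^2$ boundaries was completed by Kosi\'nski, Nikolov and Thomas \cite[Section 2]{KNT}. In these charts $\kappa_D$ and $K_D$ converge locally uniformly to $\kappa_\BB$ and $K_\BB$.

\begin{lemma}\label{lem:open}
Let $g,g'$ be proper maps, $q,b\in\Sigma$ and $s>0$. There are $s'$, depending only on $s$ and $m=\deg g$, and $r>0$ with the following property. If $z\in D(q,r)$, $w\in D(b,r)$, $g(z)=g'(w)$ and $K_D(w,w')\le s$, then $g(z')=g'(w')$ for some $z'\in D$ with $K_D(z,z')\le s'$.
\end{lemma}

\begin{proof}
Put $\eta=-(\log\tanh s)/(4m^2)$ and fix a small $t$. If $z$ is close to $q$, then $\log|\alpha_z|>-\eta/3$ on $D\cap\{\re h_q\ge t/3\}$, by (L). Let $\ell_0=\log|\alpha_z|-\eta\re h_q/t$. Define $\ell=\ell_0$ on $D\cap\{\re h_q<t/2\}$, $\ell=\max(\ell_0,-\eta)$ on $D\cap\{\re h_q>t/3\}$, and $\ell=-\eta$ off $D$. Then $\ell$ is negative and psh on $\Om$, and $\ell\ge\log|\alpha_z|-\eta$ on $D$.

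The function $v(x)=\sum_{g(y)=g'(x)}\ell(y)$, the sum counting multiplicities, is negative and psh. For $x$ near $w$, one of the points $y$ satisfies $|y-z|=O(|x-w|^{1/m})$, so $v(x)\le\frac1m\log|x-w|+O(1)$. The Schwarz lemma on $s_w\BB$ gives
\[
v(w')\le\frac1m\log\frac{\tanh s}{s_w}\le-2m\eta
\]
if $r$ is small. Hence $\ell(z')\le-2\eta$ for some $z'$ with $g(z')=g'(w')$. Then $z'\in D$ and $|\alpha_z(z')|\le e^{-\eta}$, so $\tanh K_D(z,z')\le e^{-\eta/2}$ if $r$ is small.
\end{proof}

For small $\tau$, call $b-\tau\nu_b/2$ the \emph{centre} of $D(b,\tau)$. Since $\delta$ is concave, every segment $\sigma$ from the centre to a point of $D(b,\tau)$ satisfies
\begin{equation}\label{eq:seg}
\int_\sigma\delta^{-1/2}|dz|\lesssim\tau^{1/2}.
\end{equation}
So a map with $\|dF\|\lesssim\delta^{-1/2}$ has oscillation $\lesssim\tau^{1/2}$ on $D(b,\tau)$ and extends continuously to the boundary. The next two lemmas use this in the manner of Forstneri\v c and Rosay \cite{FR}.

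\begin{lemma}\label{lem:lift}
Let $D,D'$ be strongly convex, $q\in\partial D$, $b\in\partial D'$. Let $W\subset D(q,r)$ be open and let $G:W\to D'(b,r)$ be locally biholomorphic, with graph closed in $D(q,r)\times D'(b,r)$. Assume that $\|dG(z)^{-1}\|\lesssim\delta_{D'}(G(z))^{-1/2}$, and that $\delta_{D'}(G(z))\to0$ as $\delta_D(z)\to0$.

If $\tau$ is small, $z\in W\cap D(q,r/2)$ and $G(z)\in D'(b,\tau)$, then $G$ has a section on $D'(b,\tau)$ sending $G(z)$ to $z$. It is continuous up to $\partial D'$, and its image has diameter $\lesssim\tau^{1/2}$.
\end{lemma}

\begin{proof}
Lift the segment from $G(z)$ to the centre, and then all segments issuing from the centre. By \eqref{eq:seg}, a partial lift has length $\lesssim\tau^{1/2}$, so it has an endpoint in $B(q,r)$. This endpoint is not on $\partial D$, by the last assumption, so it is in $W$ because the graph is closed. Thus every lift can be completed.
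\end{proof}

\begin{lemma}\label{lem:homeo}
Let $D'$ be strongly convex, and let $G:D'\to\Om$ be a holomorphic map with a section $F:D(p,\tau)\to D'$, where $\partial D\cap B(p,\tau)\subset\Sigma$. Then $F$ extends to a homeomorphism of $\overline D\cap B(p,\tau)$ onto a relatively open subset of $\overline{D'}$, and $\delta_{D'}\circ F\simeq\delta_D$ near each $b\in\partial D\cap B(p,\tau)$.
\end{lemma}

\begin{proof}
One inequality is \eqref{eq:hopf}, and the other is the Hopf lemma for the psh function $-\delta_{D'}\circ F$. Both $F$ and $G$ decrease the Kobayashi metric, so \eqref{eq:kob} and $\kappa_\Om\simeq\kappa_D$ give $\|dF\|+\|dF^{-1}\|\lesssim\delta_D^{-1/2}$ near $b$. Therefore $F$ extends continuously. By Lemma \ref{lem:lift}, $F$ has a section on some $D'(F(b),\tau')$ which is continuous up to the boundary. This section must be $G$, and the assertion follows.
\end{proof}

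\begin{lemma}\label{lem:branch}
Let $g$ be a proper map, and suppose that $z_i\to q\in\Sigma$ and $g(z_i)\to b\in\Sigma$. For every $\epsilon>0$ there is $\tau>0$ such that, for large $i$, $g$ has a section $D(b,\tau)\to D(q,\epsilon)$ sending $g(z_i)$ to $z_i$.
\end{lemma}

\begin{proof}
For any such sequence, (L) shows that a subsequence of $\alpha_{g(z_i)}\circ g\circ\alpha_{z_i}^{-1}$ converges to a map $G:\BB\to\BB$. By Lemma \ref{lem:open} with $g'=\id$, for each $s$ there is $s'$ such that, for every $x\in\BB$, the image of the closed $K_\BB$-ball of radius $s'$ about $x$ contains the open ball of radius $s$ about $G(x)$.

In particular $G$ is onto. Let $y$ be a regular value; by Hurwitz's theorem it has at most $\deg g$ preimages. If $G$ sent a sequence tending to $\partial\BB$ into a compact set, then $y$ would have a preimage at bounded distance from each of its terms, which is impossible. So $G$ is proper, and it is an automorphism by Alexander's theorem \cite{Al}.

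It follows that for small $r$ we have $\kappa_D(z;X)\le2\kappa_D(g(z);dg(z)X)$ on $W=D(q,r)\cap g^{-1}(D(b,r))$. By \eqref{eq:kob} and \eqref{eq:hopf}, $\|dg^{-1}\|\lesssim(\delta\circ g)^{-1/2}$ on $W$. As $g$ is proper, Lemma \ref{lem:lift} applies.
\end{proof}

The following lemma will allow us to push a patch forward.

\begin{lemma}\label{lem:inj}
Let $g$ be a proper map, and let $r$ be as in the definition of $U$. There is a negative psh function $v\not\equiv-\infty$ on $D(p,r)$ such that $g$ is injective on some $D(q,\tau)$ whenever $q\in\partial D\cap B(p,r)$ and $\limsup_{z\to q}v(z)>-\infty$.
\end{lemma}

\begin{proof}
Let $Z$ be the preimage of the set of critical values of $g$. For $z\notin Z$ put $v(z)=\sum U(z,z')$, the sum being over all $z'\ne z$ with $g(z')=g(z)$. This function extends across $Z$ as a negative psh function.

Suppose that $g$ is not injective on any $D(q,\tau)$. Fix a small $\tau$ and $z\in D(q,\tau)\setminus Z$. Since $g$ is open, there are $a\ne a'$ in $D(q,\tau)\setminus Z$ with $g(a)=g(a')$. Join $a$ to $z$ by two segments through the centre. Dyadic subdivision cuts this path into finitely many arcs $\sigma_j$ of length $\lesssim\delta_j$, where $\delta\simeq\delta_j$ on $\sigma_j$ and $\sum\delta_j^{1/2}\lesssim\tau^{1/2}$. Perturb the path slightly to avoid $Z$, and lift its image under $g$, starting from $a'$.

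As long as the lift stays near $q$, Lemma \ref{lem:open} with $g'=g$ shows that each point $y$ of the $j$th lifted arc is at bounded $K_D$-distance from the fibre of $g$ through the initial point of $\sigma_j$. The Euclidean distance is then $\lesssim\delta(y)^{1/2}$, by \eqref{eq:cvx} and Harnack's inequality for the functions $\re h_b$. Also $\delta(y)\lesssim\delta_j$, by the Hopf lemma for $y\mapsto\max\{u_b(x):g(x)=g(y)\}$. So this arc is covered by $\deg g$ balls of radius $\lesssim\delta_j^{1/2}$ and, being connected, has diameter $\lesssim\delta_j^{1/2}$.

The whole lift therefore stays within $C\tau^{1/2}$ of $q$. By uniqueness of lifts it ends at a point $z'\ne z$ with $g(z')=g(z)$. Hence $v\le\log\tau+O(1)$ on $D(q,\tau)$.
\end{proof}

\bigskip

{\bf Branches of uniform size.}

\begin{proposition}\label{prop:uniform}
Let $g_j$ be proper maps converging locally uniformly to a map $R:\Om\to\Om$ with nowhere dense image. Suppose that the graph of $g_j$ accumulates at $(q_j,b_j)\in\Sigma\times\Sigma$, and that $q_j,b_j\to p\in\Sigma$. Then there is $\tau>0$ such that, for large $j$, $g_j$ has a section $F_j:D(p,\tau)\to D$, and $F_j\to p$ uniformly.
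\end{proposition}

\begin{proof}
Fix a small $r$ such that \eqref{eq:hopf} holds uniformly in $j$ when $g_j(z)\in D(p,r)$. Take $j$ large and write $g=g_j$, $b=b_j$. By Lemma \ref{lem:branch} there is a section $F$ of $g$ near $b$ with $|F(b)-q_j|<1/j$. Consider the convex sets
\[
E_t=\{w\in D:|h_b(w)|<t\}\subset B(b,Ct^{1/2}),\qquad 0<t\le t_0,
\]
where $t_0$ is small and independent of $j$. Suppose that $F$ extends to a section $E_t\to D(p,r)$, as it does for very small $t$. We show that it then extends to a section $E_{t+\epsilon}\to D(p,r)$.

\medskip

{\it Step 1. We have $|F-F(b)|\lesssim t^{1/4}$ on $E_t$, uniformly in $j$.}

Let $c=b-t\nu_b/2$, and let $e\in\partial D$ with $|h_b(e)|<t$. By Lemma \ref{lem:homeo}, $F$ is continuous at $e$. By \eqref{eq:cvx}, $E_t$ contains the disc $\{c+\zeta(e-c):|\zeta|<c_0\}$, with $c_0>0$ uniform. By convexity it contains $c+\zeta(e-c)$ whenever $|\zeta-s|<c_0(1-s)$ and $0\le s<1$. With $w_s=c+s(e-c)$, \eqref{eq:kob} and \eqref{eq:hopf} give
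\[
\Big|\frac{d}{ds}F(w_s)\Big|\lesssim\frac{\delta(F(w_s))^{1/2}}{1-s}\lesssim\frac{\delta(w_s)^{1/2}}{1-s}\lesssim\frac{t^{1/4}}{(1-s)^{1/2}}.
\]
So $|F(e)-F(c)|\lesssim t^{1/4}$. The slices $D\cap\{h_b=\mathrm{const}\}$ have dimension $k-1\ge1$ and boundary in $\partial D$, so the maximum principle gives the assertion. For $t_0$ small we get $F(E_t)\subset D(p,r/2)$.

\medskip

{\it Step 2. The section extends to $D\cap B(e,\tau_e)$, for every $e\in\partial E_t$ and some $\tau_e>0$.}

If $e\in\partial D$, then the cluster values of $F$ at $e$ lie in $\Sigma$, by \eqref{eq:hopf}. Lemma \ref{lem:branch} gives a section on $D(e,\tau_e)$ which agrees with $F$ at one point, hence on the convex set $E_t\cap B(e,\tau_e)$.

If $e\in D$, the cluster set of $F$ at $e$ is connected and, $g$ being proper, lies in the finite set $g^{-1}(e)\cap D$. So $F$ is continuous on $\overline{E_t}\cap D$. On the slice $D\cap\{h_b=h_b(e)\}$, the function $(\det dg)\circ F$ is a locally uniform limit of zero-free holomorphic functions, namely its restrictions to parallel slices in $E_t$. It does not vanish near $\partial D$, by the previous case. By Hurwitz's theorem it has no zeros, so $g$ is invertible near $F(e)$.

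\medskip

{\it Step 3. Conclusion.}

If two of these balls meet, their intersection meets $E_t$, by convexity. So the extensions agree and define a section $E_{t+\epsilon}\to D(p,r)$. Consequently $F=F_j$ extends to $E_{t_0}$, which contains $D(p,3\tau)$ for $\tau=t_0/4$.

By \eqref{eq:kob} and \eqref{eq:hopf}, $\|dF_j\|\lesssim\delta^{-1/2}$ on $D(p,2\tau)$, so the $F_j$ are equicontinuous on the closure of $D(p,\tau)$. If $F_j(w)$ accumulates in $D$, then $w\in R(\Om)$. Thus any limit of $(F_j)$ has values in $\partial D$ and is constant. The constant is $\lim F_j(b_j)=p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first find a contracting inverse branch of an iterate, then linearize it, and finally study the deck group of the linearizing map. The link between contraction and sphericity is due to Berteloot--Loeb \cite{BL1} and Opshtein \cite{O2}, and the use of the deck group follows \cite{BL1,BL2}. We often omit the sign $\circ$.

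\subsection{Recurrence at the boundary}

The set $M=R(\Om)$ is a closed connected submanifold, and near each of its points $R$ is a linear projection in suitable coordinates \cite[Chapter 2.1]{Ab}. Since $R\ne\id$, we have $\dim M<k$. Since $R$ is a limit of iterates, it commutes with $f$, and every $f^n$ is injective on $M$.

Let $\Om^0$ be the set of points $z$ which lie in the same component of the fibre $R^{-1}(R(z))$ as $R(z)$. It contains a neighborhood of $M$. Given a patch, we call $p\in\Sigma$ \emph{good} if it is a limit of points of $D\cap\Om^0$.

If $f^n$ is injective on $D(q,\tau)$, $q\in\Sigma$, choose a strongly convex subdomain of $D(q,\tau)$ which coincides with $D$ near $q$, and embed it in $\Om$ by $f^n$. As $f^n$ is proper, this is again a patch near $q$. We call it the \emph{transported} patch.

\bigskip

{\bf Claim 1.} In any patch, the points $q\in\Sigma$ which are good for some transported patch are dense in $\Sigma$.

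\begin{proof}
Let $p\in\Sigma$ and $E=D\cap\{\re h_p<t\}$, with $t$ small. Take a ball $B_1\Subset E$ and $n$ with $f^n(B_1)\subset\Om^0$. Let $v$ be given by Lemma \ref{lem:inj} for $g=f^n$, and pick $z_0\in B_1$ with $v(z_0)>-\infty$. The component $Z$ of the fibre of $R$ through $z_0$ has positive dimension at each point. Its image $f^n(Z)$ is connected, lies in a fibre of $R$ and meets $\Om^0$, so it lies in $\Om^0$.

For $A$ large, the value of $v+|z-p|^2-A\re h_p$ at $z_0$ exceeds its supremum on $D\cap\{\re h_p=t\}$. Being strictly psh, this function has no maximum on $Z\cap E$. So a maximizing sequence in $Z\cap E$ accumulates at some $q\in\Sigma\cap\overline E$, and $v$ is bounded below along it. By Lemma \ref{lem:inj}, $q$ is as required.
\end{proof}

{\bf Claim 2.} If $p$ is good, then for every small $\tau$ some iterate $f^l$, $l\ge1$, has a section $F:D(p,\tau)\to D(p,\tau/2)$.

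\begin{proof}
Fix a small $t$, and let $\varphi=\max(1-\re h_p/t,0)$, extended by $0$ to $\Om$. The functions $\varphi$ and
\[
\varphi_n(w)=\max\{\varphi(z):f^n(z)=w\}
\]
are continuous and psh, with values in $[0,1]$. Let $I_j$ be the set of $n\ge j$ for which $f^n$ is within $1/j$ of $R$, in a metric defining locally uniform convergence. The upper regularizations of $\sup_{n\in I_j}\varphi_n$ decrease to a psh function $\psi$. From
\[
\varphi_n(f^n(z))\ge\varphi(z),\qquad\varphi_{2n}(f^n(z))\ge\varphi_n(z)
\]
and $R\circ R=R$ we get $\psi\circ R\ge\max(\varphi,\psi)$. So on the fibre over $y\in M$ the function $\psi$ is largest at $y$. By the maximum principle, $\psi=\psi\circ R\ge\varphi$ on $\Om^0$.

Since $p$ is good, $\varphi>1/2$ at some point of $\Om^0$. Hence for each $j$ there are $n\in I_j$ and $c>1$ such that $\{\varphi+\varphi_n\ge c\}$ is nonempty. This closed set is not compact, by the maximum principle, and both $\varphi$ and $\varphi_n$ are positive on it. So the graph of $f^n$ accumulates at a pair of points of $\Sigma$ within $Ct^{1/2}$ of $p$. Let $t\to0$, $j\to\infty$ and apply Proposition \ref{prop:uniform}.
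\end{proof}

\subsection{Linearization}

By Claim 1 we may fix a patch with a good point $p$. Take $F$ as in Claim 2 and put $g=f^l$, $Q=D(p,\tau)$, $\widehat Q=\overline D\cap B(p,\tau)$. We may assume that $\kappa_\Om\ge\kappa_D/2$ on $Q$. The next construction is in the spirit of the backward models of Arosio \cite{Ar}.

\bigskip

{\bf Claim 3.} There are a holomorphic map $\Psi:\HH\to\Om$ with a section $\Phi:Q\to\HH$, and a map $\La(z,w)=(\sqrt\lambda\,Vz,\lambda w)$ with $\lambda>1$ and $V$ unitary, such that
\begin{equation}\label{eq:lin}
g\Psi=\Psi\La,\qquad\Phi F=\La^{-1}\Phi.
\end{equation}
Moreover, $\Phi$ extends to a homeomorphism of $\widehat Q$ onto an open neighborhood $O$ of $0$ in $\overline\HH$. In particular $F$ fixes $\xi=\Phi^{-1}(0)\in\Sigma$.

\begin{proof}
Since $g$ decreases $\kappa_\Om$, the metrics $(F^i)^*\kappa_\Om$ increase on $Q$ to a limit $\kappa_\infty\le\kappa_Q$, and $F^*\kappa_\infty=\kappa_\infty$. Fix $z_0\in Q$ and let $z_i=F^i(z_0)$. If $(z_i)$ accumulated in $D$, then $(F^i)$ would have a limit with nonzero Jacobian. By Cartan's theorem $F$ would be an automorphism of $Q$, which it is not. So $\delta(z_i)\to0$.

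Let $\Phi:Q\to\BB$ be a limit of a subsequence of $\alpha_{z_i}F^i$. Then $\Phi^*\kappa_\BB=\kappa_\infty$, so $\Phi$ is nondegenerate, and it is injective by Hurwitz's theorem. The map $\Phi F\Phi^{-1}$ is a holomorphic local isometry of $\kappa_\BB$, so it extends to an automorphism $\La^{-1}$ of $\BB$.

For each $s$ and for large $i$, the $\kappa_\infty$-ball of radius $s$ about $z_i$ is relatively compact in $Q$, because $\kappa_\infty\ge\kappa_D/2$. So $\Phi(Q)$ contains the $K_\BB$-ball of radius $s$ about $\Phi(z_i)=\La^{-i}(0)$, and the sets $\La^i\Phi(Q)$ increase to $\BB$. The maps $g^i\Phi^{-1}\La^{-i}$ on these sets are compatible and define $\Psi:\BB\to\Om$ satisfying \eqref{eq:lin}.

By Lemma \ref{lem:homeo}, $\Phi$ extends to a homeomorphism of $\widehat Q$ onto an open set $O\subsetneq\overline\BB$, and $\La^{-1}$ maps $O$ into a compact subset of $O$. Since $\La^{-i}(0)\to\partial\BB$, this sequence converges to a fixed point $o\in O\cap\partial\BB$. The set $\overline\BB\setminus O$ is mapped into itself by $\La$, so $\La$ is not parabolic. Hence $\La$ is loxodromic with repelling point $o$. Finally, pass from $\BB$ to $\HH$, sending $o$ to $0$ and the attracting point to $\infty$.
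\end{proof}

Note that $\Psi$ has discrete fibres, so it is open. We shall use a theorem of Rudin \cite{Ru}: if $k\ge2$, a biholomorphism between subdomains of $\BB$ extends to an automorphism of $\BB$, provided it sends a sequence tending to $x_1\in\partial\BB$ to a sequence tending to $x_2\in\partial\BB$, and the two subdomains coincide with $\BB$ near $x_1$ and $x_2$ respectively. It applies to $\Phi F'\Phi^{-1}$ whenever $F'$ is a section as in Lemma \ref{lem:homeo} whose extension maps a part of $\widehat Q$ into $\widehat Q$.

\subsection{The deck group}

Let $\Ga=\{\gamma\in\Aut(\HH):\Psi\gamma=\Psi\}$ and
\[
\Ga_i=\La^{-i}\Ga\La^i=\{\gamma\in\Aut(\HH):g^i\Psi\gamma=g^i\Psi\}.
\]
These groups increase, and their union $\Ga_\infty$ is normalized by $\La$.

\bigskip

{\bf Claim 4.} The group $\Ga$ is crystallographic.

\begin{proof}
As $\Psi$ is injective on $\Phi(Q)$, the translates of $\Phi(Q)$ by $\Ga$ are disjoint. So $\Ga$ is discrete and $0$ is not in its limit set. The cosets of $\Ga$ in $\Ga_1$ correspond to distinct maps $\Psi\gamma$, and at a generic point their values are distinct points of one fibre of $g$. Thus $[\Ga_1:\Ga]\le\deg g$. All the $\Ga_i$ therefore have the same limit set. It is closed, $\La$-invariant and omits $0$, so it is contained in $\{\infty\}$.

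Apply Claim 1 to our patch, and then Claims 2 and 3 to a transported patch. In any open subset of $\widehat Q\cap\partial D$ we find a point $\xi'\ne\xi$ and a map $F'$ defined near it, with $F'(\xi')=\xi'$ and $f^{n+l'}F'=f^n$ for some $n,l'\ge1$. By Rudin's theorem, $\beta=\Phi F'\Phi^{-1}$ extends to an automorphism of $\HH$. It fixes $x=\Phi(\xi')\neq0$, and $f^{n+l'}\Psi\beta=f^n\Psi$. Iterating this relation $il$ times and using \eqref{eq:lin}, we get
\[
\gamma_i:=\La^{il'}\beta^{il}\in\Ga_n,\qquad\gamma_i(x)=\La^{il'}(x),\qquad i\ge1.
\]
So $\Ga_n$ is infinite and the limit set is $\{\infty\}$. Hence every element of $\Ga_\infty$ fixes $\infty$ and is not loxodromic, that is, $\Ga_\infty\subset\NN\rtimes U(k-1)$. In particular $\Ga_\infty$ preserves the Carnot--Carath\'eodory distance on $\partial\HH$, which is proper and geodesic.

The element $\La^{-il'}\gamma_i^{-1}\La^{il'}$ of $\Ga_\infty$ sends $x$ to $\La^{-il'}(x)$, which tends to $0$. As it is an isometry, $x$ is in the closure of the orbit $\Ga_\infty(0)$. The points $x$ are dense in $O\cap\partial\HH$ and the orbit is $\La$-invariant, so the orbit is dense in $\partial\HH$.

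Choose $i$ such that every point of the unit sphere about $0$ is at distance less than $1$ from $\Ga_i(0)$. Following a geodesic, we see that any point at distance at least $1$ from $0$ is strictly closer to another point of the discrete orbit $\Ga_i(0)$. So the translates of the unit ball by $\Ga_i$ cover $\partial\HH$, and the conjugate group $\Ga$ is cocompact too.
\end{proof}

By Auslander's theorem \cite{Au}, $\Ga\cap\NN$ has finite index in $\Ga$ and is a cocompact lattice in $\NN$. Conjugating by the powers of $\La$, we see that
\begin{equation}\label{eq:dense}
\Ga_\infty\cap\NN\ \text{ is dense in }\NN.
\end{equation}

{\bf Claim 5.} The iterates $f^n$ converge locally uniformly to a point $a\in\Om$.

\begin{proof}
For $\gamma\in\Ga_i$ we have $g^iR\Psi\gamma=g^iR\Psi$, and so $R\Psi\gamma=R\Psi$, because $g^i$ is injective on $M$. By \eqref{eq:dense}, $R\Psi$ is constant on the real hypersurface $\{\varrho=1\}$. So $R$ is a constant $a$. Then $f(a)=a$, and since a subsequence of iterates tends to $a$, this point is attracting and attracts all of $\Om$.
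\end{proof}

\subsection{The polynomial model}

\mbox{}

\medskip

{\bf Claim 6.} The map $\Psi$ induces a bijection $\HH/\Ga\to\Om\setminus\{a\}$, and $f\Psi=\Psi L$ for a similarity $L$ of ratio greater than $1$.

\begin{proof}
The set $\Psi(\{1\le\varrho\le\lambda\})$ is compact by Claim 4, so \eqref{eq:lin} and Claim 5 show that $\Psi(x)\to a$ as $\varrho(x)\to\infty$. As $\varrho(x)\to0$, $\Psi(x)$ leaves all compact sets: modulo $\Ga$ we may keep $x$ in a bounded set, and there $\Psi=g^j\Phi^{-1}\La^{-j}$ with $j$ fixed. Hence $\Psi$ induces a finite branched covering
\[
(\HH\setminus\Psi^{-1}(a))/\Ga\to\Om\setminus\{a\}.
\]

Let $e$ be either $\id$ or $f$, and let $(x_i)\subset\HH$ be a bounded sequence such that $w_i=e\Psi(x_i)\in Q$ tends to $\xi$. We show that, for some $i$,
\begin{equation}\label{eq:deck}
e\Psi\gamma=\Psi\ \text{ and }\ \gamma\Phi(w_i)=x_i\quad\text{for some }\gamma\in\Aut(\HH).
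\end{equation}
Choose $j$ such that the points $\La^{-j}(x_i)$ lie in a compact subset of $O$, and put $z_i=\Phi^{-1}\La^{-j}(x_i)$. Then $eg^j(z_i)=w_i$, and a subsequence of $(z_i)$ tends to a point of $\widehat Q\cap\partial D$. Lemma \ref{lem:branch} gives a section $F'$ of $eg^j$ near $\xi$ with $F'(w_i)=z_i$. By Rudin's theorem we may take $\gamma=\La^j\Phi F'\Phi^{-1}$.

If the covering had degree at least $2$, we could choose $w_i\to\xi$ and $x_i\in\Psi^{-1}(w_i)$ outside the $\Ga$-orbit of $\Phi(w_i)$. Since $\varrho(x_i)$ is bounded, we could take $(x_i)$ bounded, contradicting \eqref{eq:deck} with $e=\id$. So the degree is $1$. Also $\Psi$ omits $a$: if $\Psi(x)=a$, then some points near $a$ would have one preimage near $x$ and another with $\varrho$ large.

In the same way we may apply \eqref{eq:deck} with $e=f$. With $L=\gamma^{-1}$ we get $f\Psi=\Psi L$, whence $L\Ga L^{-1}\subset\Ga$. So $L$ fixes the limit point $\infty$ and is a similarity. Its ratio $\lambda_1$ exceeds $1$ because $\Psi L^n\to a$.
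\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:main}]
The lattice $\Ga\cap\NN$ is not abelian, so it contains a nontrivial translation $(z,w)\mapsto(z,w+it)$. After a dilation of $\HH$ we may assume that $t=2\pi$. All these translations, $t\in\mathbb R$, commute with $\Ga$. By Claim 6 they induce an action of the circle by automorphisms of $\Om$ fixing $a$. By Cartan's linearization theorem there are coordinates $y$ centred at $a$ in which the action is $y_j\mapsto e^{-id_jt}y_j$, with $d_j\in\mathbb Z$.

For $\varrho$ large, the components of $\theta=y\circ\Psi$ are therefore of the form $e^{-d_jw}\vartheta_j(z)$, with $\vartheta_j$ entire. We have $d_j>0$ since $\theta\to0$ as $\varrho\to\infty$. So $\theta$ extends to $\C^k$ and
\[
\theta(z,w+s)=e^{-s}\cdot\theta(z,w),\quad\text{where }e^{-s}\cdot y=(e^{-d_1s}y_1,\dots,e^{-d_ks}y_k).
\]
For large $c$, $\theta$ maps $\{\varrho>c\}/\Ga$ bijectively onto a punctured neighborhood of $0$. By homogeneity it maps $\C^k/\Ga$ bijectively onto $\C^k\setminus\{0\}$.

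By Riemann's extension theorem, $\theta\Psi^{-1}$ defines a biholomorphism $\Om\to\theta(\HH)\cup\{0\}$. It conjugates $f$ to a map $P$ with $P\theta=\theta L$. Then $P(e^{-s}\cdot y)=e^{-\lambda_1s}\cdot P(y)$ for $s>0$, so the Taylor series of $P$ is a weighted homogeneous polynomial map. Thus $P$ is a Latt\`es suspension.
\end{proof}

\section{Proof of Theorem~\ref{thm:proj}}

The Jacobian of an iterate of $f$ cannot vanish on an open piece of a real hypersurface. So the periodic component on which $\Om$ lands also has a strongly pseudoconvex point. We shall see that this component is the whole Fatou set, so we may assume that it is $\Om$.

We apply Section \ref{sec:main} to the return map of $\Om$. As $R$ is constant, every point of every patch is good, and we may use a patch given by a local chart of $\PP^k$. We keep the notation $g,F,\xi,\Phi,\Psi,\La,\Ga,\theta$.

\medskip

{\it Step 1. The map $\Psi$ extends holomorphically to $\C^k$, and is invertible near $0$.}

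By Lemma \ref{lem:homeo}, $g$ preserves the germs of $D$ and $\partial D$ at $\xi$. Choose coordinates centred at $\xi$ in which $D=\{\varrho+o(|z|^2+|w|)>0\}$. Then
\[
g(z,w)=\big(Az+O(|z|^2+|w|),\ \lambda'w+q(z)+O(|z|^3+|z||w|+|w|^2)\big),
\]
with $\lambda'$ real and $q$ a holomorphic quadratic form. Invariance of $\partial D$ gives $\lambda'|z|^2+\re q(z)=|Az|^2$, so $q=0$ and $A^*A=\lambda'\id$. We have $\delta\circ g/\delta\to\lambda'$ at $\xi$, while $\delta(F^i(z_0))\simeq\lambda^{-i}$ by Lemma \ref{lem:homeo} and \eqref{eq:lin}. So $\lambda'=\lambda>1$.

Put $\La_0(z,w)=(Az,\lambda w)$. Uniformly on bounded sets,
\[
e_i:=\La_0^ig\La_0^{-i-1}=\id+O(\lambda^{-i/2}).
\]
For a large fixed $n$, the compositions $e_ne_{n+1}\cdots e_i$ therefore converge on the unit ball to a map $\Theta$ close to the identity, with $\Theta(0)=0$. On bounded sets, $e_i$ maps $\La_0^{i+1}(\partial D)$ into $\La_0^i(\partial D)$, and these hypersurfaces converge to $\partial\HH$. So $\La_0^{-n}\Theta$ is a local biholomorphism taking $\partial\HH$ to $\partial D$, and hence $\HH$ to $D$. By Rudin's theorem, $\Phi\La_0^{-n}\Theta$ is an automorphism of $\HH$ fixing $0$, so it is biholomorphic near $0$. Thus $\Psi=\Phi^{-1}$ extends biholomorphically near $0$, and then to $\C^k$ by $\Psi=g^i\Psi\La^{-i}$.

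\medskip

{\it Step 2. The pull-back of the Green current.}

Let $d$ be the algebraic degree of $g$. We use the following facts, for which see \cite{DS}. The Green current $T$ satisfies $g^*T=d\cdot T$, and its support is the complement of the Fatou set. Its lift to $\C^{k+1}\setminus\{0\}$ is $dd^cG$, with $G$ continuous and $G=\log|\cdot|+O(1)$. The preimages of any point outside a pluripolar set equidistribute to the measure $T^k$.

The current $S=\Psi^*T$ is $\Ga$-invariant and $\La^*S=d\cdot S$. So it is $\Ga_\infty$-invariant, and by \eqref{eq:dense} it is $\NN$-invariant. It vanishes on $\HH$, but not near $0$.

We claim that $S$ has a continuous potential $u$ on $\C^k$ which vanishes on $\HH$. Take any potential $u_0$ and put
\[
u_1(z,w)=\int u_0(z,w+it)\,\omega(t)\,dt,\qquad\omega\in\mathcal C_c^\infty(\mathbb R),\quad\int\omega=1.
\]
This is again a potential, and $\partial u_1/\partial\im w$ is pluriharmonic on $\C^k$ because $\int\omega'=0$. On $\HH$ we have $u_1=\re H$ with $H$ holomorphic, so $\partial H/\partial w$ extends to $\C^k$. Every line $\{z=\mathrm{const}\}$ meets $\HH$ in a half-plane, so $H$ extends too. Take $u=u_1-\re H$.

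Such a potential is unique. Hence it is $\NN$-invariant and $u\circ\La=d\cdot u$. So $u=\psi(-\varrho)$, where $\psi$ is convex, $\psi=0$ on $(-\infty,0]$, $\psi\not\equiv0$ and $\psi(\lambda x)=d\,\psi(x)$. In particular $\psi$ is strictly increasing on $[0,\infty)$.

\medskip

{\it Step 3. The Fatou set is $\Om$, and $\psi(x)=c\max(x,0)$ with $c>0$.}

At a point where $\varrho\le0$, the restriction of $u$ to the complex tangent hyperplane of the level set of $\varrho$ has a strict minimum. So $u$ is not pluriharmonic near that point. Therefore the preimage of the Fatou set under $\Psi$ is exactly $\HH$.

The measure $(dd^cu)^k$ is a positive multiple of the product of the Stieltjes measure of $(\psi')^k$ and the Haar measure of $\NN$. This is a direct computation for smooth $\psi$, and follows in general by approximation. So $(dd^cu)^k$ charges every neighborhood of $0$, and $\xi$ is in the support of $T^k$. By equidistribution, the forward invariant open set $\Psi(\C^k)$ is dense in $\PP^k$. Every Fatou component meets it, and so equals $\Om$.

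In particular the return map of $\Om$ is $f$ itself, and $g:\Om\to\Om$ has degree $d^k$. On the other hand, it is conjugate to the weighted homogeneous map induced by $\La$ on its basin, which has degree $\lambda^k$ by B\'ezout's theorem. So $\lambda=d$. The nondecreasing function $\psi(x)/x$ on $(0,\infty)$ is then invariant under $x\mapsto\lambda x$, hence constant.

\medskip

{\it Step 4. The conjugacy is projective.}

Write $\Psi=\chi\circ\theta$ and $\chi(0)=a$. Since $\theta$ is locally a finite branched covering, $\chi:\C^k\to\PP^k$ is holomorphic. It satisfies $\chi P=f\chi$, maps $B_P$ biholomorphically onto $\Om$, and $\chi^{-1}(\Om)=B_P$. Define a continuous function $N$ on $\C^k$ by $N\circ\theta=e^{-\varrho}$ and $N(0)=0$, so that $N(e^s\cdot y)=|e^s|N(y)$.

Lift $\chi$ to $\tilde\chi:\C^k\to\C^{k+1}\setminus\{0\}$. By Step 3, $G\circ\tilde\chi-c\log^+N$ is pluriharmonic, and after multiplying $\tilde\chi$ by an exponential we may assume that it is zero. Then $|\tilde\chi|\simeq\max(1,N)^c$. Thus the components of $\tilde\chi$ are polynomials of weighted degree at most $c$, the number $c$ is an integer, and the parts of degree $c$ have no common zero except $0$.

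Homogenize $\tilde\chi$ to degree $c$ with a new variable of weight $1$. The resulting map $\C^{k+1}\to\C^{k+1}$ vanishes only at $0$, so it has degree $c^{k+1}/(d_1\cdots d_k)$. A generic vector lying over $\Om$ has exactly $c$ preimages. Hence $c^k=d_1\cdots d_k$. As $\chi$ is invertible near $0$, every variable $y_j$ occurs in $\tilde\chi$, so $d_j\le c$. Therefore $d_1=\dots=d_k=c$, the map $\tilde\chi$ is affine, and $\chi$ is an affine chart of $\PP^k$. In this chart $f=P$ is a Latt\`es suspension with equal weights, and $\Om=B_P$. \qed

\end{document}
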